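\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[cm]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Latin squares with only long row cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"aggkvist asked in 1976 how long the shortest two-coloured cycle can be in a proper edge-colouring of $K_{n,n}$ with $n$ colours. Equivalently, he asked how long the shortest row cycle can be in a latin square of order $n$. We show that for every sufficiently large $n$ there is a latin square of order $n$ whose row cycles all have length at least $n/(\log n)^{20}$. This answers the question up to a polylogarithmic factor. For general $n$, the answer was previously known only to tend to infinity.

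It follows that (1) $K_{n,n}$ has a $1$-factorisation in which any two factors form at most $(\log n)^{20}$ cycles and (2) there is a latin square of order $n$ in which every latin subrectangle with at least two rows has at least $n/(\log n)^{20}$ columns.
\end{abstract}

\maketitle

\section{Introduction}

We assume familiarity with latin squares \cite{DK} and with basic probabilistic methods \cite{AS}. Logarithms are natural, $[k]=\{1,\dots,k\}$, and permutations are composed from right to left.

We regard a latin square $L$ of order $n$ as a list $L_1,\dots,L_n$ of bijections from a set of $n$ columns to a set of $n$ symbols, no two of which agree anywhere. These bijections are its \emph{rows}. An \emph{isotope} of $L$ is obtained by reordering the rows and relabelling the columns and symbols. A \emph{row cycle} is a cycle of one of the permutations $L_j^{-1}L_i$, where $i\ne j$. Let $\ell(L)$ be the length of the shortest row cycle of $L$, which is the same for all isotopes. Let $\ell(n)$ be the maximum of $\ell(L)$ over the latin squares of order $n$.

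The rows of $L$ are also the colour classes of a proper edge-colouring of $K_{n,n}$. A row cycle of length $k$ then becomes a two-coloured cycle of length $2k$. H\"aggkvist \cite{Hag} (see also \cite{Zel}) posed two extremal problems on such colourings: how short can the longest two-coloured cycle be, and how long can the shortest one be? Dukes and Ling \cite{DL1,DL2} showed that the first quantity is bounded, first by a power of $\log n$ and then by a constant. The second quantity is $2\ell(n)$.

We prove the following.

\begin{theorem}\label{t:main}
For all sufficiently large $n$,
\[
\ell(n)\ge\frac{n}{(\log n)^{20}}.
\]
\end{theorem}

Since $\ell(n)\le n$, this determines $\ell(n)$ up to a polylogarithmic factor. In particular $\ell(n)=n^{1-o(1)}$. We have not been able to remove the logarithmic factor.

The equality $\ell(n)=n$ says that $K_{n,n}$ has a perfect $1$-factorisation. For $n>2$ this requires $n$ to be odd, and it is conjectured that this condition suffices \cite{Wan}. The published infinite families have order $p$, $2p-1$ or $p^2$, where $p$ is an odd prime; see \cite{BMW}. The cyclic group shows that $\ell(n)$ is at least the smallest prime factor of $n$. The best earlier bound for arbitrary $n$ of which we are aware is $\ell(n)\to\infty$. It follows from the existence of latin squares of large girth, proved by Kwan, Sah, Sawhney and Simkin \cite{KSSS}.

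For complete graphs, Meszka \cite{Mes} gave $1$-factorisations without short two-coloured cycles for certain infinite classes of orders. Cheng and Sgueglia \cite{CS} recently found, for even $n$, a $1$-factorisation of $K_n$ in which $(1-o(1))n$ of the factors pairwise form Hamilton cycles. Their result places no restriction on the other factors. Most of our work goes into the corresponding leftover rows, since Theorem~\ref{t:main} concerns every pair.

The paper is arranged as follows. In \S\ref{s:proof} we attach a latin square of order $m$ to a cyclic square of prime order. We deduce Theorem~\ref{t:main} from this construction and a result on isotopes (Theorem~\ref{t:isotope}). In \S\ref{s:random} we estimate some probabilities for a random permutation, and in \S\ref{s:isotope} we use them to prove Theorem~\ref{t:isotope}. In \S\ref{s:nonexamples} we show why some of our choices are needed and state two open problems.

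\section{Proof of the Main Theorem}\label{s:proof}

We need two results. The first is Vinogradov's three primes theorem with the summands in prescribed ranges. It is contained in the case of one equation of \cite[Theorem~1.8]{GT}, which is unconditional.

\begin{lemma}\label{l:primes}
Fix $t\in\{3,4\}$, positive reals $\alpha_1,\dots,\alpha_t$ with sum $1$, and $\varepsilon>0$. Every sufficiently large $n\equiv t\bmod 2$ is a sum of primes $p_1+\dots+p_t$ with $|p_s-\alpha_sn|\le\varepsilon n$ for each $s$.
\end{lemma}

The second will be proved in \S\ref{s:isotope}. From now on, $m$ is a sufficiently large integer and $\lambda=\lceil\log m\rceil$.

\begin{theorem}\label{t:isotope}
Let $R_1,\dots,R_m$ be permutations of $[m]$ such that
\begin{enumerate}
\item[(R1)] for $j\ne j'$, the permutations $R_j$ and $R_{j'}$ agree at no more than $\lambda^3$ points;
\item[(R2)] for all $x,y\in[m]$, at most $2\lambda$ indices $j$ satisfy $R_j(x)=y$.
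\end{enumerate}
Then every latin square of order $m$ has an isotope with rows $K_1,\dots,K_m:[m]\to[m]$ such that, for each $j$, every cycle of $K_j^{-1}R_j$ is longer than $m/\lambda^{19}$.
\end{theorem}

Let $p$ be a prime with $0.9p\le m\le p$. Put $I=\{1,\dots,p-m\}\subset\Z_p$ and $J=\Z_p\setminus I$, so that $|J|=m$. For $j\in J$ define a permutation of $\Z_p$ by
\[
T_j(c)=3j-2c.
\]
Let $R_j:J\to J$ be its first return map. That is, $R_j(c)=T_j^s(c)$, where $s\ge1$ is least such that $T_j^s(c)\in J$. Then $R_j$ is a permutation of $J$.

\begin{lemma}\label{l:return}
Every cycle of $T_j$ meets $J$. Moreover, the permutations $R_j$, $j\in J$, satisfy \textup{(R1)} and \textup{(R2)} when $J$ is identified with $[m]$.
\end{lemma}

\begin{proof}
Suppose that $c_1,\dots,c_u\in I$, where $u\ge2$ and $c_{i+1}=T_j(c_i)$. View these as integers in $[p-m]$ and put $d_i=c_{i+1}-c_i$. Then $|d_i|<p/10$ and $d_{i+1}\equiv-2d_i\bmod p$, so $d_{i+1}=-2d_i$. Also $d_1\equiv3(j-c_1)\not\equiv0$, because $j\notin I$. Hence $2^{u-2}<p/10$.

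This proves the first claim. It also shows that every return time $s$ satisfies $2^s<0.8p$. Thus $s\le2\lambda$ and $(-2)^s\not\equiv1\bmod p$.

We have $T_j^s(c)=(-2)^sc+(1-(-2)^s)j$. So $x$, $R_j(x)$ and the return time together determine $j$, which gives (R2). Now suppose that $R_j(c)=R_{j'}(c)$, with $j\ne j'$ and return times $s,s'$. Then
\[
\big((-2)^s-(-2)^{s'}\big)c\equiv\big(1-(-2)^{s'}\big)j'-\big(1-(-2)^s\big)j .
\]
If the coefficient of $c$ vanished, the right side would be $(1-(-2)^s)(j'-j)\not\equiv0$. Hence $s$ and $s'$ determine $c$, and there are at most $4\lambda^2\le\lambda^3$ agreements.
\end{proof}

The next construction is an instance of the classical prolongation of a latin square along disjoint transversals \cite{DK,Yam}. The summation used in Case~2 is a weighted form of an argument of Cheng and Sgueglia \cite{CS}.

\begin{lemma}\label{l:step}
If $p$ is prime and $0.9p\le m\le p$, then $\ell(p+m)\ge\min\{\ell(m),\,m/\lambda^{19}\}$.
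\end{lemma}

\begin{proof}
By Lemma~\ref{l:return} and Theorem~\ref{t:isotope}, there is a latin square $K$ with rows $K_j:J\to J$, $j\in J$, such that $\ell(K)=\ell(m)$ and every cycle of each $K_j^{-1}R_j$ is longer than $m/\lambda^{19}$.

Take columns $\Z_p\cup\{x_c:c\in J\}$ and symbols $\Z_p\cup\{y_c:c\in J\}$. For $a\in\Z_p$ and $j\in J$, define rows $A_a$ and $B_j$ by
\begin{align*}
A_a(a+c)&=a-2c &&(c\in I),\\
A_a(a+c)&=y_c, & A_a(x_c)&=a-2c \quad(c\in J),\\
B_j(z)&=z-3j\quad(z\in\Z_p), & B_j(x_c)&=y_{K_j(c)}\quad(c\in J).
\end{align*}
These maps are bijections. Given $z,w\in\Z_p$, put $c=(z-w)/3$. The only row sending $z$ to $w$ is $A_{z-c}$ if $c\in I$, and $B_c$ if $c\in J$. The only row sending $z$ to $y_c$ is $A_{z-c}$, and the only row sending $x_c$ to $w$ is $A_{w+2c}$. The pairs $(x_c,y_{c'})$ are covered once each by the $B_j$. So we have a latin square of order $p+m$. There are three kinds of pairs of rows.

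\emph{Case 1: rows $B_j$ and $B_{j'}$.} On $\Z_p$ they form a single cycle of length $p$. Their other cycles are row cycles of $K$.

\emph{Case 2: rows $A_a$ and $A_b$.} Give a column $z\in\Z_p$ weight $2z$ and a symbol $w\in\Z_p$ weight $w$. Give $x_c$ weight $2c$ and $y_c$ weight $-2c$. In row $A_a$, the weights of a column and its symbol add to $3a$ if both lie in $\Z_p$. They add to $2a$ if only the column lies in $\Z_p$, and to $a$ if only the symbol does. There is no other possibility.

Consider a row cycle of length $k$ in these two rows. Suppose that $u$ of its $k$ columns and $v$ of its $k$ symbols lie in $\Z_p$. The total weight of its columns and symbols is $(2u+v)a$ when summed along $A_a$, and $(2u+v)b$ when summed along $A_b$. Hence $p$ divides $2u+v$. As $0<2u+v\le3k$, we get $k\ge p/3\ge m/\lambda^{19}$.

\emph{Case 3: rows $A_a$ and $B_j$.} The permutation $B_j^{-1}A_a$ acts by
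\[
x_c\mapsto a+T_j(c)\quad(c\in J),\qquad
a+c\mapsto a+T_j(c)\quad(c\in I),\qquad
a+c\mapsto x_{K_j^{-1}(c)}\quad(c\in J).
\]
By Lemma~\ref{l:return}, each of its cycles contains some $x_c$. The next column of this form on the cycle has subscript $K_j^{-1}R_j(c)$. So the cycle is at least as long as a cycle of $K_j^{-1}R_j$.
\end{proof}

Note that the parameter $a$ disappears in Case~3. This is why only $m$ conditions have to be imposed on $K$, rather than $pm$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $t\in\{3,4\}$ with $t\equiv n\bmod2$. Define $\alpha_1,\dots,\alpha_t$, with sum $1$, by $\alpha_1+\dots+\alpha_s=0.95\alpha_{s+1}$ for $s<t$. Apply Lemma~\ref{l:primes} with a small fixed $\varepsilon$, and put $n_s=p_1+\dots+p_s$. Then $0.9p_{s+1}\le n_s\le p_{s+1}$ for $s<t$, and every $n_s$ is at least a fixed positive multiple of $n$. The cyclic square gives $\ell(n_1)=n_1$. Applying Lemma~\ref{l:step} to $n_1,\dots,n_{t-1}$ in turn gives $\ell(n)=\Omega(n/(\log n)^{19})$, which suffices.
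\end{proof}

\begin{corollary}
For all sufficiently large $n$, the graph $K_{n,n}$ has a $1$-factorisation in which any two factors form at most $(\log n)^{20}$ cycles. In the associated latin square, every latin subrectangle with at least two rows has at least $n/(\log n)^{20}$ columns.
\end{corollary}

\begin{proof}
The row cycles of two given rows partition the $n$ columns. The columns of a latin subrectangle containing those rows form a union of these cycles.
\end{proof}

\section{Random permutations}\label{s:random}

Put $r=\lambda^{14}$, and let $\pi$ be a uniformly random permutation of $[m]$. We call a permutation $Q$ of $[m]$ \emph{$k$-good} if every cycle of $Q\pi$ meets $[k]$. We call a family of permutations \emph{scattered} if any two of its members agree at no more than $\lambda^3$ points. All asymptotic statements are as $m\to\infty$, uniformly in the permutations involved.

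We shall reveal $\pi$ one value at a time. At any stage, let $D$ be the set of points at which $\pi$ is still unknown, let $V$ be the set of unused values, and let $d=|D|=|V|$. The next point $z\in D$ may be chosen in any way that depends on what has been revealed. Then $\pi(z)$ is uniform on $V$.

For a fixed $Q$, the known arcs $x\to Q\pi(x)$ divide $[m]$ into some cycles and $d$ paths, where a path may be a single point. The paths start at the points $Q(v)$, $v\in V$, and end at the points of $D$. Let $Q^*(v)$ be the end of the path that starts at $Q(v)$. This defines a bijection $Q^*:V\to D$, which initially equals $Q$.

Suppose that we reveal $\pi(z)=v$, and let $u$ be the point with $Q^*(u)=z$. If $v=u$, then the path ending at $z$ closes into a cycle. Otherwise the value of $Q^*$ at $u$ changes to $Q^*(v)$. In both cases $v$ leaves the domain of $Q^*$ and no other value changes.

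\begin{lemma}\label{l:agree}
Suppose that $Q_1$ and $Q_2$ agree at no more than $\lambda^3$ points. For any rule of revealing $\pi$, the probability that $Q_1^*$ and $Q_2^*$ ever agree at more than $3\lambda^3$ points is at most $e^{-2\lambda^3}$.
\end{lemma}

\begin{proof}
Suppose that we are about to reveal $v=\pi(z)$, and that $Q_1^*(u_1)=Q_2^*(u_2)=z$. Only the values at $u_1$ and $u_2$ can change. If $u_1=u_2$, then this point is already an agreement, so the number of agreements cannot rise. If $u_1\ne u_2$, then a new agreement at $u_1$ requires $Q_1^*(v)=Q_2^*(u_1)$, which determines $v$. The same holds for $u_2$.

So each step adds at most two agreements, and adds any with conditional probability at most $2/d$. Since $\sum_{d\le m}2/d\le3\lambda$, the probability that at least $b=\lambda^3$ steps add agreements is at most
\[
\frac{(3\lambda)^b}{b!}\le\Big(\frac{3e}{\lambda^2}\Big)^b\le e^{-2\lambda^3}.\qedhere
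\]
\end{proof}

\begin{lemma}\label{l:joint}
Let $Q_1,\dots,Q_t$ be distinct members of a scattered family.
\begin{enumerate}
\item If $t\le2\lambda$, then the probability that they are all $r$-good is at most $(1+o(1))(r/m)^t$.
\item Let $t=\lambda$, $r\le k\le m$ and $0<h\le m/(2\lambda)$. Let $x_1,\dots,x_t$ be points for which the $Q_s^{-1}(x_s)$ are distinct. The probability that, for every $s$, the permutation $Q_s$ is $k$-good and the cycle of $Q_s\pi$ through $x_s$ has length at most $h$, is at most
\[
\big(4\lambda^2hk/m^2\big)^\lambda+e^{-\lambda^3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), take $k=r$. Let $F$ be the event that some two of the $Q_s^*$ agree, at some stage, at more than $3\lambda^3$ points. Whatever rule we use, Lemma~\ref{l:agree} gives $\Pr(F)\le e^{-\lambda^3}$.

Call $z\in D$ \emph{usable} if
\begin{itemize}
\item for each $s$, the path of $Q_s$ that ends at $z$ contains no point of $[k]$, and
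\item the $t$ points $(Q_s^*)^{-1}(z)$ are distinct.
\end{itemize}
If $z$ is usable, then $t$ of the $d$ possible values of $\pi(z)$ close a cycle that misses $[k]$, so that some $Q_s$ is not $k$-good.

At most $tk$ points of $D$ violate the first condition. If $[k]\subseteq D$, then only the $k$ points of $[k]$ do so, because a point of $D$ can only be the end of its path. Until $F$ occurs, at most $\binom t2 3\lambda^3\le6\lambda^5$ points violate the second condition.

Suppose that we start from a stage with $d=d_0$, and that we can reveal $\pi$ at usable points until $d=d_1$ unless $F$ intervenes. Then the conditional probability that all the $Q_s$ are $k$-good and $F$ does not occur is at most
\begin{equation}\label{e:survive}
\prod_{d=d_1+1}^{d_0}\Big(1-\frac td\Big)\le\prod_{d=d_1+1}^{d_0}\Big(1-\frac1d\Big)^t=\Big(\frac{d_1}{d_0}\Big)^t .
\end{equation}
The final bound holds trivially if $d_1\ge d_0$.

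(1) Start with $d_0=m$. Usable points lie outside $[r]$, so $[r]\subseteq D$ throughout, and we may take $d_1=r+6\lambda^5$. Now $(1+6\lambda^5/r)^{2\lambda}=1+o(1)$ and $e^{-\lambda^3}=o((r/m)^{2\lambda})$. The claim follows from \eqref{e:survive}.

(2) First, for each $s$, follow $Q_s\pi$ from $x_s$ for $\lfloor h\rfloor$ steps, revealing values of $\pi$ as needed. Then reveal further values, if necessary, until exactly $\lfloor th\rfloor$ are known. These values form a uniformly random subset of $[m]$ of that size. If all $t$ cycles have length at most $h$, then this subset contains the $t$ distinct points $Q_s^{-1}(x_s)$. That has probability at most $(th/m)^t$.

Now apply \eqref{e:survive} with $d_0\ge m/2$ and $d_1=tk+6\lambda^5\le2tk$. The required probability is at most $(th/m)^t(4tk/m)^t+\Pr(F)$.
\end{proof}

\section{Choosing the isotope}\label{s:isotope}

In this section we prove Theorem~\ref{t:isotope}. Let $R_1,\dots,R_m$ be as in that theorem, and let $L_1,\dots,L_m:[m]\to[m]$ be the rows of a latin square. We relabel the symbols, relabel the columns and order the rows, in three separate steps.

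\begin{lemma}\label{l:scatter}
There is a permutation $\rho$ of $[m]$ such that the $m^2$ permutations $Q_{ij}=L_i^{-1}\rho R_j$ form a scattered family.
\end{lemma}

\begin{proof}
Choose $\rho$ uniformly at random and consider $Q_{ij}$ and $Q_{i'j'}$, where $(i,j)\ne(i',j')$. If $i=i'$, then (R1) applies. Otherwise, put $\alpha=R_{j'}R_j^{-1}$ and $\beta=L_{i'}L_i^{-1}$. The agreements correspond to the solutions $y$ of $\rho\alpha(y)=\beta\rho(y)$. Since $\beta$ has no fixed point, every solution has $\alpha(y)\ne y$.

Among more than $\lambda^3$ solutions we can find $s=\lceil\lambda^3/3\rceil$ for which the pairs $\{y,\alpha(y)\}$ are disjoint. Any given $s$ points with this disjointness property are all solutions with probability at most $(m-2s)^{-s}$. So the probability of more than $\lambda^3$ agreements is at most
\[
\binom ms(m-2s)^{-s}\le\frac{2^s}{s!}=o(m^{-4}).
\]
There are fewer than $m^4$ pairs to consider.
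\end{proof}

Fix such a $\rho$, and let $\pi$ be random as in \S\ref{s:random}. A \emph{line} is a set of $m$ of the $Q_{ij}$, obtained by fixing $i$ or fixing $j$. By (R2) and the latin property, for any $x$ and $v$ at most $2\lambda$ members of a line satisfy $Q^{-1}(x)=v$. Put
\[
\eta=\lambda^{-2},\qquad h_k=20\lambda m/k.
\]

\begin{lemma}\label{l:point}
With probability at least $1-m^{-20}$, the following holds for every line, every $x\in[m]$ and every $k$ with $r\le k\le m$. At most $\lambda^4$ members $Q$ of the line are $k$-good and have the cycle of $Q\pi$ through $x$ of length at most $h_k$.
\end{lemma}

\begin{proof}
Fix the line, $x$ and $k$. Let $N$ be the number of sequences of $\lambda$ such members for which the points $Q^{-1}(x)$ are distinct. By Lemma~\ref{l:joint}(2),
\[
\E N\le m^\lambda\big((80\lambda^3/m)^\lambda+e^{-\lambda^3}\big)\le2(80\lambda^3)^\lambda .
\]
If there are more than $\lambda^4$ such members, then $N\ge(\lambda^4-2\lambda^2)^\lambda\ge(\lambda^4/2)^\lambda$. By Markov's inequality this has probability at most $2(160/\lambda)^\lambda$. That is smaller than any fixed power of $1/m$, so we may sum over the at most $2m^3$ choices.
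\end{proof}

Let $G$ be the bipartite graph on two copies of $[m]$ in which $i$ is joined to $j$ when $Q_{ij}$ is $r$-good. The next three lemmas show that $G$ is nearly regular, that few of its edges give short cycles, and that it has a spectral gap.

\begin{lemma}\label{l:degree}
With probability $1-o(1)$, every degree in $G$ lies between $(1-\eta)r$ and $(1+\eta)r$.
\end{lemma}

\begin{proof}
Fix a line and let $X_k$ be the number of its members that are $k$-good. Thus $X_m=m$, and $X_r$ is the degree of the corresponding vertex. Reveal $\pi(m),\pi(m-1),\dots,\pi(r+1)$ in that order. Just before $\pi(k)$ is revealed, we know which permutations are $k$-good. Each of these fails to be $(k-1)$-good for exactly one of the $k$ possible values of $\pi(k)$. Hence $\Delta_k=X_k-X_{k-1}$ has conditional mean $Z_k=X_k/k$, and
\[
Z_{k-1}-Z_k=\frac{Z_k-\Delta_k}{k-1}.
\]
So $Z_m,Z_{m-1},\dots,Z_r$ is a martingale with $Z_m=1$.

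If $Q$ is counted by $\Delta_k$, then the cycle of $Q\pi$ through $k$ misses $[k-1]$. For fixed $Q$, the permutation $Q\pi$ is uniformly random. The probability that this cycle misses $[k-1]$ and is longer than $h_k$ is therefore at most
\[
\big(1-(k-1)/m\big)^{\lfloor h_k\rfloor}\le e^{-19\lambda}\le m^{-19}.
\]
Together with Lemma~\ref{l:point}, this gives $\Pr(\Delta_k>\lambda^4)\le m^{-17}$.

Call step $k$ \emph{dangerous} if, given the earlier steps, some value of $\pi(k)$ would make $\Delta_k>\lambda^4$. Each value has conditional probability at least $1/m$, so step $k$ is dangerous with probability at most $m^{-16}$. Thus the probability that any step is dangerous is at most $m^{-15}$.

Stop the martingale just before the first dangerous step. At a step that is not dangerous, both $\Delta_k$ and its conditional mean $Z_k$ lie in $[0,\lambda^4]$. The increments of the stopped martingale are therefore bounded in absolute value by $\lambda^4/(k-1)$. The squares of these bounds sum to at most $2\lambda^8/r=2\lambda^{-6}$. By Azuma's inequality,
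\[
\Pr(|Z_r-1|>\eta)\le m^{-15}+2\exp(-\eta^2\lambda^6/4)=m^{-15}+2e^{-\lambda^2/4}.
\]
Now sum over the $2m$ lines.
\end{proof}

Call $Q$ \emph{spoilt} if it is $r$-good and $Q\pi$ has a cycle of length at most $h=m/\lambda^{19}$.

\begin{lemma}\label{l:spoilt}
With probability $1-o(1)$, no line has more than $\eta r=\lambda^{12}$ spoilt members.
\end{lemma}

\begin{proof}
Fix a line. Let $N$ be the number of sequences $(Q_1,x_1),\dots,(Q_\lambda,x_\lambda)$ such that
\begin{itemize}
\item the $Q_s$ are distinct $r$-good members of the line,
\item $x_s\in[r]$ lies on a cycle of $Q_s\pi$ of length at most $h$, and
\item the points $Q_s^{-1}(x_s)$ are distinct.
\end{itemize}
By Lemma~\ref{l:joint}(2),
\[
\E N\le(mr)^\lambda\big((4\lambda^2hr/m^2)^\lambda+e^{-\lambda^3}\big)\le2(4\lambda^{11})^\lambda .
\]
So with probability $1-o(1)$ we have $N<(\lambda^{12}/2)^\lambda$ for every line, and the conclusion of Lemma~\ref{l:point} holds. Assume both.

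For each spoilt $Q$ in the line, choose a cycle of $Q\pi$ of length at most $h$. As $Q$ is $r$-good, this cycle contains a point $x(Q)\in[r]$. If $Q^{-1}(x(Q))=v$, then the cycle also contains $\pi^{-1}(v)$. Since $h\le h_r$, Lemma~\ref{l:point} with $x=\pi^{-1}(v)$ shows that at most $\lambda^4$ spoilt members give the same $v$. Hence more than $\lambda^{12}$ spoilt members would force $N\ge(\lambda^{12}-\lambda^5)^\lambda$, a contradiction.
\end{proof}

Let $W$ be the $m\times m$ biadjacency matrix of $G$, with singular values $\sigma_1\ge\sigma_2\ge\cdots$. We bound $\sigma_2$ by the trace method, as in \cite{FK}.

\begin{lemma}\label{l:gap}
With probability $1-o(1)$, we have $\sigma_2\le(1-1/\lambda)r$.
\end{lemma}

\begin{proof}
The sum $\sum_s\sigma_s^{2\lambda}=\operatorname{tr}(WW^T)^\lambda$ counts the closed walks of length $2\lambda$ in $G$ that start on one specified side. In $K_{m,m}$, the number of such walks with $v$ distinct vertices is at most $m^v(4\lambda^2)^{2\lambda-v}$. Indeed, there are $2\lambda-v$ positions at which a vertex is repeated, and for each we choose the position and the vertex that it repeats.

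By Lemma~\ref{l:joint}(1), a walk with $e$ distinct edges lies in $G$ with probability at most $(1+o(1))(r/m)^e$. Either $e\ge v$, or the walk traces out a tree and $e=v-1\le\lambda$. Therefore
\[
\E\sum_s\sigma_s^{2\lambda}\le(1+o(1))\Big(\sum_{v\le2\lambda}r^v(4\lambda^2)^{2\lambda-v}
+m\sum_{v\le\lambda+1}r^{v-1}(4\lambda^2)^{2\lambda-v}\Big).
\]
The first sum on the right is $(1+o(1))r^{2\lambda}$. The second term is at most $2m(4\lambda^2r)^\lambda$, which is $o(r^{2\lambda})$ because $m\le e^\lambda$.

By Lemma~\ref{l:degree}, with probability $1-o(1)$ we have $\sigma_1\ge(1-\eta)r$. As $\eta\lambda\to0$, this gives $\E\sigma_1^{2\lambda}\ge(1-o(1))r^{2\lambda}$. Hence $\E\sigma_2^{2\lambda}=o(r^{2\lambda})$. Since $(1-1/\lambda)^{2\lambda}\to e^{-2}$, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:isotope}]
Fix $\pi$ for which the conclusions of Lemmas~\ref{l:degree}, \ref{l:spoilt} and \ref{l:gap} hold. Then $\sigma_1\le(1+\eta)r$. Form $G'$ from $G$ by deleting the edges $ij$ for which $Q_{ij}$ is spoilt. The minimum degree of $G'$ is at least $(1-2\eta)r$.

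Suppose that $G'$ has no perfect matching. By Hall's theorem, some set $S$ of indices $i$ has a neighbourhood $T$ in $G'$ with $|T|<|S|$. All edges of $G'$ at $S$ go to $T$, and all edges of $G'$ at the complement $T^c$ go to $S^c$. In particular these four sets are nonempty, and $|S^c|<|T^c|$.

Let $u_1,u_2,v_1,v_2$ be the characteristic vectors of $S,S^c,T,T^c$, scaled to have unit length. Then
\[
u_1^TWv_1\ge\frac{(1-2\eta)r|S|}{\sqrt{|S||T|}}\ge(1-2\eta)r,\qquad
u_2^TWv_2\ge\frac{(1-2\eta)r|T^c|}{\sqrt{|S^c||T^c|}}\ge(1-2\eta)r.
\]
The pairs $u_1,u_2$ and $v_1,v_2$ are orthonormal, so Ky Fan's inequality gives $u_1^TWv_1+u_2^TWv_2\le\sigma_1+\sigma_2$. Hence $\sigma_2\ge(1-5\eta)r>(1-1/\lambda)r$, a contradiction.

So $G'$ has a perfect matching, say joining $j$ to $i(j)$. Put $K_j=\rho^{-1}L_{i(j)}\pi^{-1}$. These are the rows of an isotope of $L$. The permutation $K_j^{-1}R_j=\pi Q_{i(j)j}$ is conjugate to $Q_{i(j)j}\pi$. Since $Q_{i(j)j}$ is $r$-good and not spoilt, all cycles of this permutation are longer than $m/\lambda^{19}$.
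\end{proof}

\section{Nonexamples}\label{s:nonexamples}

Three simple examples show why the proof takes the form that it does.

\begin{example}
The isotope of $K$ in Lemma~\ref{l:step} matters. Since $T_j(j)=j$, if $K_j(j)=j$ then the columns $x_j$ and $a+j$ form a row cycle of length $2$ in rows $A_a$ and $B_j$, for every $a$.
\end{example}

\begin{example}
The multiplier $-2$ cannot be replaced by $-1$. In that version of the construction, $A_a(a+c)=a-c$ for $c\in I$ and $B_j(z)=z-2j$, so $T_j$ becomes the reflection $c\mapsto2j-c$. If $p-m\ge2$, then $j=(p+3)/2$ lies in $J$ and $T_j$ interchanges the elements $1$ and $2$ of $I$. This gives a row cycle of length $2$, whatever $K$ may be.
\end{example}

\begin{example}
Condition (R2) cannot be omitted from Theorem~\ref{t:isotope}. Suppose that $R_j(x)=y$ for every $j$, which is compatible with (R1). In any latin square some row has $K_j(x)=y$, and then $K_j^{-1}R_j$ fixes $x$.
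\end{example}

We have not tried to optimise the exponent $20$. However, our method seems unable to reduce it to $0$. For fixed small $c>0$, a random permutation of $[m]$ has no cycle shorter than $cm$ with probability of order $1/m$. So if we demanded cycles of linear length, the graph that replaces $G'$ would have bounded expected average degree, and we would expect it to have isolated vertices. The following remains open.

\begin{problem}
Is there a constant $c>0$ such that $\ell(n)\ge cn$ for all $n\ge2$?
\end{problem}

Our results also leave open H\"aggkvist's question for complete graphs. There we do not know how to make the new factors invariant under a group that permutes the old factors transitively, which is the property behind Case~3 of Lemma~\ref{l:step}.

\begin{problem}
For even $n$, does $K_n$ have a $1$-factorisation in which every two-coloured cycle has length $n^{1-o(1)}$?
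\end{problem}

\end{document}
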